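\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\hcal}{\mathcal H}
\newcommand{\dbar}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{remark}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\title[Balanced embeddings of the plane]{Infinite dimensional balanced embeddings of the plane without symmetry: existence, uniqueness and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

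\begin{abstract}
J. Sun and S. Sun constructed rotationally symmetric balanced embeddings of the plane with one marked point into a projective Hilbert space. We remove the symmetry. For a large class of measures on the plane, including Lebesgue measure plus infinitely many marked points, a balanced embedding exists exactly when every atom has mass less than one. Under a uniform version of this condition it is unique among embeddings by complete linear systems. For finitely many marked points the induced metric is Euclidean at infinity up to an exponentially small error. In particular we prove J. Sun's conjecture on the asymptotics of the one-point model. The main tool is a Ward identity for the Berezin kernel.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about balanced embeddings of the complex plane, with marked points, into an infinite dimensional projective space.

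We begin with the set-up. Let $\hcal$ be a separable infinite dimensional Hilbert space. For $\ell\in\PP(\hcal)$ let $\iota(\ell)$ be the orthogonal projection onto the line $\ell$. Let $m$ be Lebesgue measure on $\C$ divided by $\pi$, let $\D(a,r)$ denote an open disc, and put $\D_r=\D(0,r)$. By a \emph{measure} we mean $\mu=\mu^+-\mu^-$, where $\mu^\pm$ are mutually singular positive Radon measures on $\C$ and $\mu^-$ is supported on a finite set. We put $|\mu|=\mu^++\mu^-$. We call $\mu$ \emph{admissible} if
\begin{equation}\label{e:adm}
\mu^+\geq c\,m\ \text{ for some } c>0,\qquad \liminf_{R\to\infty}R^{-2}\log\mu^+(\D_R)<\infty .
\end{equation}
A holomorphic embedding (an injective immersion) $F:\C\to\PP(\hcal)$ is \emph{$\mu$-balanced} if, in the weak sense,
\begin{equation}\label{e:bal}
\int_\C\iota(F(z))\,d\mu(z)=\mathrm{Id}.
\end{equation}
For a divisor $D$ and $\mu=m+\beta\sum_{p\in D}\delta_p$, this is the $(\beta,1)$-balanced condition of J. Sun and S. Sun \cite{SS}.

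Choose a nowhere vanishing holomorphic lift $\hat F:\C\to\hcal$ and put $\phi=\log|\hat F|^2$. We write $\Delta=\partial\dbar$, so that $\Delta\phi$ is the density of the pulled back Fubini--Study form. We call $F$ \emph{complete} if every entire function in $L^2(e^{-\phi}|\mu|)$ has the form $\langle\hat F(\cdot),y\rangle$ with $y\in\hcal$. This is the analogue of embedding a compact manifold by a complete linear system, and it does not depend on the lift.

The main theorem of \cite{SS} gives a $(\beta,1)$-balanced embedding for $D=\{0\}$ and $\beta\in[0,1)$. It has the diagonal form $F=[\sqrt{c_0}:\sqrt{c_1}z:\sqrt{c_2}z^2:\cdots]$ with all $c_i>0$, and it is complete. For such maps \eqref{e:bal} is a system for the entire function $f(x)=\sum c_ix^i$:
\begin{equation}\label{e:radial}
\int_0^\infty\frac{c_ix^i}{f(x)}\,dx=1-\beta\delta_{0i},\qquad i=0,1,\dots
\end{equation}
Its solution is unique up to a constant factor. This is due to Miles--Williamson \cite{MW} for $\beta=0$ and to J. Sun \cite{S2} for $\beta\in(0,1)$. It was conjectured in \cite{S2} that $f(x)\sim C_\beta x^\beta e^x$. In \cite{S3} it was shown that $f(x)/(x^{\omega(\beta)}e^x)$ has a limit for some monotone function $\omega(\beta)\leq1$. The value of $\omega$, and even its continuity, were left open.

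The diagonal form is a real restriction: it forces $\Delta\phi$ to be rotationally invariant, and the action of $U(\hcal)$ does not change $\Delta\phi$. Our results assume no symmetry of the measure or of the embedding.

\begin{theorem}\label{t:exist}
Let $\mu$ be admissible. If $\mu(\{p\})<1$ for every $p\in\C$, then there is a complete $\mu$-balanced embedding $F:\C\to\PP(\hcal)$. When $\mu$ is positive, this condition is also necessary for the existence of a $\mu$-balanced embedding.
\end{theorem}

\begin{theorem}\label{t:unique}
Let $\mu$ be a positive measure such that $\mu\geq c\,m$ and $\sup_{a\in\C}\mu(\D(a,s))<1$ for some $c,s>0$. Then the complete $\mu$-balanced embedding is unique up to $U(\hcal)$.
\end{theorem}

\begin{theorem}\label{t:asymp}
Let $\mu=m+\nu$ be admissible, with $\nu$ compactly supported. Then every complete $\mu$-balanced embedding satisfies
$$\Delta\phi(z)=1+O\big(|z|^{-1/2}e^{-2\sqrt\pi|z|}\big)\quad(z\to\infty),\qquad \int_\C(\Delta\phi-1)\,dm=\nu(\C).$$
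\end{theorem}

\begin{cor}\label{c:main}
\begin{enumerate}
\item For a finite non-empty $D\subset\C$ and $\beta\in\R$, a $(\beta,1)$-balanced embedding exists if and only if $\beta<1$. For $\beta\in[0,1)$ there is exactly one complete such embedding up to $U(\hcal)$.
\item Let $\phi$ be continuous on $\C$. If the Bergman kernel of the entire functions in $L^2(e^{-\phi}m)$ equals $e^{\phi}$ on the diagonal, then $\phi-|z|^2$ is harmonic.
\item For $\beta\in[0,1)$, the solution of \eqref{e:radial} with $f(0)=1$ satisfies, for some $C_\beta>0$,
$$f(x)=C_\beta\,x^\beta e^x\Big(1+O\big(x^{-1/4}e^{-2\sqrt{\pi x}}\big)\Big)\qquad(x\to\infty).$$
\end{enumerate}
\end{cor}

\begin{remark}
\begin{itemize}
\item Part (3) proves the conjecture of \cite{S2}. Part (2) is the theorem of Miles--Williamson without radial symmetry. The uniqueness theorem of Cuccu--Loi \cite{CL} on $\C^n$ also assumes symmetry. See Engli\v s \cite{E} for related questions on non-compact domains.
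\item For $\beta\in[0,1)$, Theorem \ref{t:exist} applies to every divisor with at most $e^{O(R^2)}$ points in $\D_R$. Theorem \ref{t:unique} applies to every uniformly separated divisor, for instance a lattice. The weights may vary from point to point, and the volume form need not be the standard one.
\item In finite dimensions, the condition on atoms is the stability condition for a positive measure on a rational normal curve. So Theorem \ref{t:exist} is a theorem of Kempf--Ness type.
\item We do not prove uniqueness for $\beta<0$, and we do not compute $C_\beta$.
\end{itemize}
\end{remark}

Here is an outline of the proofs. In place of the gradient flow of \cite{SS}, we truncate $\mu$ to total mass $N$ and balance the rational normal curve in $\PP^{N-1}$. The a priori bounds come from the identity
$$\Delta\phi\;m=\mu+\dbar V\,m,$$
in which $V$ is the Cauchy transform of the Berezin kernel. This is a version of Ward's equation, which Ameur--Kang--Makarov \cite{AKM} derived for scaling limits of random normal matrices. It suits our problem because the balanced condition bounds $V$ in terms of $\mu$ alone. An explicit solution of the $\dbar$-equation then shows that no mass is lost as $N\to\infty$.

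The same identity shows that the potentials of two solutions differ by a harmonic function plus a Lipschitz function. The latter solves a linear integral equation, for which we prove a Liouville theorem. Finally, uniqueness for $\mu=m$ shows that the embeddings in Theorem \ref{t:asymp} are asymptotically flat, and a peak section argument makes this quantitative. The exponent $2\sqrt\pi$ comes from the complex zeros of $1-e^{-\xi\cdot\xi/4}$, the symbol of the linearized equation.

Section 2 treats the finite dimensional problem, and Section 3 contains the a priori bounds. Theorems \ref{t:exist}, \ref{t:unique} and \ref{t:asymp} are proved in Sections 4, 5 and 6. The corollary is deduced at the end of Section 6.

\section{Balanced kernels and the finite dimensional problem}

We will often use the formulas
\begin{equation}\label{e:cauchy}
\chi(w)=\int\frac{\dbar\chi(z)}{w-z}\,dm(z),\qquad \chi(w)=\int\log|w-z|^2\,\Delta\chi(z)\,dm(z),
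\end{equation}
valid for compactly supported $\chi$ that are Lipschitz and smooth respectively. Convolutions are taken with respect to $m$.

A \emph{kernel} is a positive semidefinite function $K(z,w)$, entire in $(z,\bar w)$, with $K(z,z)>0$ for all $z$. We denote by $H$ its reproducing kernel Hilbert space and put
$$\phi(z)=\log K(z,z),\qquad k_z(w)=\frac{K(w,z)}{K(z,z)},\qquad B(z,w)=|K(z,w)|^2e^{-\phi(z)-\phi(w)}.$$
The function $\phi$ is smooth and subharmonic, and it determines $K$ by polarization. A \emph{gauge change} multiplies $K$ by $e^{h(z)+\overline{h(w)}}$ with $h$ entire. It adds $2\re h$ to $\phi$ and leaves $\Delta\phi$ and $B$ unchanged.

We say that $K$ is \emph{$\mu$-balanced} if $\|f\|^2=\int|f|^2e^{-\phi}d\mu$ for all $f\in H$. We say that it is \emph{complete} if $H$ contains every entire function in $L^2(e^{-\phi}|\mu|)$. A map $F$ satisfies \eqref{e:bal} exactly when its image spans a dense subspace and the kernel $\langle\hat F(z),\hat F(w)\rangle$ is $\mu$-balanced. Two such maps differ by a unitary operator exactly when their kernels differ by a gauge change. Conversely, an orthonormal basis of $H$ defines a map with kernel $K$. So we may work with kernels throughout.

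Let $K$ be $\mu$-balanced and put $M=1+2\mu^-(\C)$. Every $f\in H$ satisfies $|f|^2e^{-\phi}\leq\|f\|^2$, and therefore
\begin{equation}\label{e:norm}
\int|f|^2e^{-\phi}d|\mu|\leq M\|f\|^2.
\end{equation}
Taking $f=K(\cdot,z)$ gives
\begin{equation}\label{e:B}
0\leq B\leq1,\quad B(z,z)=1,\quad \int B(z,w)\,d\mu(w)=1,\quad \int B(z,w)\,d|\mu|(w)\leq M.
\end{equation}

Let $\mathcal P_N$ be the space of polynomials of degree less than $N$. For positive measures the next result is a standard stability criterion (compare \cite{BLY,Do}). We include the proof because we allow negative atoms.

\begin{prop}\label{p:finite}
Let $\mu$ be a compactly supported measure whose total mass is an integer $N\geq2$, and suppose $\mu(\{p\})<1$ for all $p$. Then there is a $\mu$-balanced kernel with $H=\mathcal P_N$.
\end{prop}

\begin{proof}
Let $v(z)=(1,z,\dots,z^{N-1})$ and $e=v/|v|$. On positive definite Hermitian matrices consider the scale invariant function
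$$\Phi(A)=\int\log\langle Ae,e\rangle\,d\mu-\log\det A.$$
A subspace $W\subset\C^N$ of dimension $j\in[1,N-1]$ contains $e(z)$ for at most $j$ values of $z$, so $\mu^+\{e\in W\}<j$. By compactness of the Grassmannians there is $\epsilon\in(0,1)$ such that $\mu^+\{\dist(e,W)\leq\epsilon\}\leq\dim W-\epsilon$ for all such $W$.

Scale $A$ so that its eigenvalues are $1=\lambda_1\geq\dots\geq\lambda_N$. Put $t_i=\log(\lambda_i/\lambda_{i+1})$, and let $W_i$ be the orthogonal complement of the first $i$ eigenvectors. If $i$ is the least index with $\dist(e,W_i)>\epsilon$, then $\langle Ae,e\rangle\geq\epsilon^2\lambda_i$. Hence
$$0\geq\log\langle Ae,e\rangle\geq2\log\epsilon-\sum_{i<N}t_i\,\mathbf 1_{\{\dist(e,W_i)\leq\epsilon\}}.$$
The first inequality shows that $\mu^-$ contributes a non-negative amount to $\Phi$. Since $-\log\det A=\sum(N-i)t_i$, we get $\Phi(A)\geq2\mu^+(\C)\log\epsilon+\epsilon\sum t_i$. So $\Phi$ attains its minimum. At a minimum $\int vv^*\langle Av,v\rangle^{-1}d\mu=A^{-1}$, which says that $\hat F=A^{1/2}v$ satisfies \eqref{e:bal} on $\C^N$.
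\end{proof}

\section{A priori bounds}

We call $(\mu,K)$ a \emph{good pair} if $K$ is $\mu$-balanced and either $K$ is complete or $H=e^h\mathcal P_N$ for some entire $h$ and some $N$. In both cases $H$ has the \emph{division property}: if $f\in H$ and $f(a)=0$, then $f/(z-a)\in H$. The goal of this section is the following compactness statement.

\begin{prop}\label{p:compact}
Let $(\mu_n,K_n)$ be good pairs with $\sup_n\mu_n^-(\C)<\infty$. Suppose that for every $a\in\C$ there is $s>0$ with
\begin{equation}\label{e:stable}
\limsup_{n\to\infty}\big[\mu_n^+(\D(a,s))+\mu_n^-(\D(a,s)\setminus\{a\})\big]<1.
\end{equation}
Then, after gauge changes, a subsequence of $K_n$ converges locally uniformly to a kernel. In particular the functions $\phi_n$ converge in $C^\infty_{\rm loc}$ along this subsequence.
\end{prop}

For a good pair define
$$V(z)=\int\frac{B(z,w)}{w-z}\,d\mu(w).$$
By \eqref{e:B} we have $|V(z)|\leq M+\int_{\D(z,1)}|w-z|^{-1}d|\mu|(w)$, and so for every $a$
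\begin{equation}\label{e:V}
\int_{\D(a,1)}|V|\,dm\leq M+2|\mu|(\D(a,2)).
\end{equation}
The next lemma is our form of Ward's equation \cite{AKM}. Its proof needs only the balanced condition and the division property.

\begin{lem}\label{l:ward}
For a good pair and every compactly supported Lipschitz function $\chi$,
\begin{equation}\label{e:ward}
\int\chi\,\Delta\phi\,dm=\int\chi\,d\mu-\int V\,\dbar\chi\,dm.
\end{equation}
\end{lem}

\begin{proof}
The map $z\mapsto k_z$ is smooth with values in $H$. Put $g_z=\partial k_z/\partial\bar z\in H$. Direct differentiation gives $g_z(z)=0$ and $g_z'(z)=\Delta\phi(z)$. We have $B(z,w)=k_z(w)K(z,w)e^{-\phi(w)}$, and $K(z,w)$ is holomorphic in $z$. Since $g_z(w)/(w-z)$ belongs to $H$, the reproducing property gives
\begin{equation}\label{e:rep}
\int\frac{\dbar_zB(z,w)}{w-z}\,d\mu(w)=\int\frac{g_z(w)}{w-z}K(z,w)e^{-\phi(w)}d\mu(w)=\Delta\phi(z).
\end{equation}
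The integrand is locally bounded in $(z,w)$. Together with \eqref{e:norm}, this shows that its $L^1(|\mu|)$ norm is locally bounded in $z$. Now apply \eqref{e:cauchy} to $\chi B(\cdot,w)$:
$$\chi(w)=\int\frac{B(z,w)\dbar\chi(z)}{w-z}\,dm(z)+\int\chi(z)\frac{\dbar_zB(z,w)}{w-z}\,dm(z).$$
Integrating against $\mu$ and using Fubini's theorem and \eqref{e:rep}, we obtain \eqref{e:ward}.
\end{proof}

\begin{lem}\label{l:mass}
For a good pair, $a\in\C$ and $0<r<s$,
$$\int\Big(1-\frac{|z-a|}r\Big)_+\Delta\phi\,dm\leq\mu^+(\D(a,s))+\mu^-(\D(a,s)\setminus\{a\})+\frac{Mr}{2(s-r)}.$$
\end{lem}

\begin{proof}
Let $\chi=(1-|z-a|/r)_+$. By \eqref{e:ward} the left side equals $\int b\,d\mu$, where
$$b(w)=\chi(w)-\int\frac{B(z,w)\dbar\chi(z)}{w-z}\,dm(z)=\int\frac{(1-B(z,w))\dbar\chi(z)}{w-z}\,dm(z).$$
We have $|\dbar\chi|=1/(2r)$ on $\D(a,r)$, and $\int_{\D(a,r)}|w-z|^{-1}dm(z)\leq2r$ for every $w$. So the second expression gives $|b|\leq1$. It also gives $b(a)\geq0$, because $\dbar\chi(z)/(a-z)\geq0$. Thus a negative atom at $a$ can be discarded. By the first expression and \eqref{e:B}, the integral of $|b|$ against $|\mu|$ outside $\D(a,s)$ is at most $Mr/(2(s-r))$.
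\end{proof}

\begin{proof}[Proof of Proposition \ref{p:compact}]
Apply Lemma \ref{l:mass} with $r$ small. It shows that the measures $\tau_n=\Delta\phi_n\,m$ are locally uniformly bounded, and that a subsequence converges vaguely to a measure $\tau$ with $\tau(\{a\})<1$ for every $a$. Let $\phi$ be a subharmonic function on $\C$ with Riesz measure $\tau$, normalized so that $\log|z|^2$ has Riesz measure $\delta_0$.

Fix $j$ and a cutoff function $\theta$ equal to $1$ on $\D_{j+1}$. The potentials $U_n=\int\log|\cdot-w|^2\theta(w)\,d(\tau_n-\tau)(w)$ tend to $0$ in $L^1_{\rm loc}$. The function $\phi_n-\phi-U_n$ is harmonic on $\D_{j+1}$, so on $\D_j$ it is within $1/n$ of a harmonic polynomial. By a diagonal argument we can therefore choose gauges in which $\phi_n\to\phi$ in $L^1_{\rm loc}(\C)$.

Being subharmonic, the $\phi_n$ are then locally uniformly bounded above. Since $|K_n(z,w)|^2\leq e^{\phi_n(z)+\phi_n(w)}$, Montel's theorem gives a subsequential limit $K$. It is positive semidefinite and $K(z,z)=e^{\phi(z)}$. If $K(a,a)=0$, then $K(z,z)\leq C|z-a|^2$ near $a$, because $K(z,z)$ is smooth and non-negative. This forces $\tau(\{a\})\geq1$, a contradiction.
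\end{proof}

\section{Convergence to a balanced embedding}

A limit of balanced kernels could lose mass at infinity, or fail to be complete. We show that neither happens.

\begin{prop}\label{p:closed}
Let $\mu$ be admissible, and let $(\mu_n,K_n)$ be good pairs with $\sup_n\mu_n^-(\C)<\infty$. Suppose that on each disc $\mu_n=\mu$ for large $n$, and that $K_n$ converges locally uniformly to a kernel $K$. Then $K$ is complete and $\mu$-balanced.
\end{prop}

We need to approximate local holomorphic functions by elements of $H$, with no lower bound on the curvature. For this we use a Cauchy formula with a weight factor, in the spirit of \cite{BA}. The weight is the kernel itself.

\begin{lem}\label{l:correct}
Let $(\mu,K)$ be a good pair, $a\in\C$, $R\geq1$ and $Q=2+|\mu|(\D(a,3R))$. There is a Lipschitz function $\chi$ of $|z-a|$, depending only on the restriction of $\mu$ to $\D(a,3R)$, with $\mathbf 1_{\D(a,R)}\leq\chi\leq\mathbf 1_{\D(a,2R)}$ and the following property. For every $f$ holomorphic on $\D(a,3R)$ there is $\tilde f\in H$ such that
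$$\int|\tilde f-\chi f|^2e^{-\phi}d|\mu|+|\tilde f(a)-f(a)|^2e^{-\phi(a)}\leq CM\Big(1+\frac{\log Q}{R^2}\Big)\int_{R\leq|z-a|\leq2R}|f|^2e^{-\phi}dm,$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Take $a=0$ and denote the last integral by $X^2$. We first choose $\chi$ so that its gradient avoids the circles near which $\mu$ concentrates. The function
$$Y(r)=\int_{\{w\in\D_{3R}:\,||w|-r|<1\}}\big||w|-r\big|^{-1/2}d|\mu|(w)$$
satisfies $\int Y\,dr\leq4Q$. So the set $\Sigma=\{r\in[R,2R]:Y(r)\leq8Q\}$ has length $|\Sigma|\geq R/2$. Put $\chi(z)=|\Sigma\cap[|z|,\infty)|/|\Sigma|$. Then $|\dbar\chi|\leq1/R$, and at almost every $z$ with $\dbar\chi(z)\neq0$,
\begin{equation}\label{e:goodr}
\int_{\D(z,1)}|z-w|^{-1/2}d|\mu|(w)\leq8Q.
\end{equation}

Define
$$\tilde f(w)=\int f(z)\,\dbar\chi(z)\,\frac{1-k_z(w)}{w-z}\,dm(z).$$
This is entire, because $k_z(z)=1$. If $H=e^h\mathcal P_N$ we may assume $h=0$ by a gauge change, and then $\tilde f\in\mathcal P_N$. If $K$ is complete, then $\tilde f\in H$ will follow from the estimate.

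Put $g=|f\dbar\chi|e^{-\phi/2}$, so that $\int g^2dm\leq X^2/R^2$ and $\int g\,dm\leq2X$. Applying \eqref{e:cauchy} to $\chi f$, we get for every $w$
$$|\tilde f-\chi f|(w)\,e^{-\phi(w)/2}\leq\int g(z)\frac{B(z,w)^{1/2}}{|z-w|}\,dm(z).$$
At $w=0$ this is at most $2X$. In general, split the integral as $I_1+I_2+I_3$ according to whether $|z-w|\geq1$, $Q^{-2}\leq|z-w|<1$ or $|z-w|<Q^{-2}$. Minkowski's inequality and \eqref{e:B} give $\int I_1^2\,d|\mu|\leq4MX^2$. The Cauchy--Schwarz inequality gives
$$I_2(w)^2\leq4\log Q\int g(z)^2B(z,w)\,dm(z),\qquad I_3(w)^2\leq\frac4Q\int_{\D(w,1)}\frac{g(z)^2}{|z-w|^{1/2}}\,dm(z).$$
By \eqref{e:B} and \eqref{e:goodr}, their integrals against $|\mu|$ are at most $4MX^2R^{-2}\log Q$ and $32X^2R^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:closed}]
Let $\mathcal A$ be the space of entire functions in $L^2(e^{-\phi}|\mu|)$. Since $|\mu|\geq c\,m$, it is a Hilbert space with bounded point evaluations. By \eqref{e:B} and Fatou's lemma, $K(\cdot,a)\in\mathcal A$ for every $a$. Put $[f,g]=\int f\bar g\,e^{-\phi}d\mu$.

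Fix $f\in\mathcal A$ and $a\in\C$. By \eqref{e:adm} there is a sequence $R\to\infty$ along which $R^{-2}\log(2+|\mu|(\D(a,3R)))$ is bounded. For such an $R$ and large $n$, apply Lemma \ref{l:correct} to $(\mu_n,K_n)$. The cutoff $\chi$ does not depend on $n$. Since $K_n$ reproduces $\tilde f$, we obtain
$$\Big|f(a)-\int\chi(w)f(w)K_n(a,w)e^{-\phi_n(w)}d\mu(w)\Big|^2\leq Ce^{\phi_n(a)}\int_{R\leq|z-a|\leq2R}|f|^2e^{-\phi_n}dm,$$
with $C$ independent of $n$ and $R$. Let $n\to\infty$ and then $R\to\infty$. The right side tends to $0$, so
\begin{equation}\label{e:repro}
f(a)=[f,K(\cdot,a)]\qquad\text{for all }f\in\mathcal A,\ a\in\C.
\end{equation}
If $\mu^-=0$, this says that $K$ is the reproducing kernel of $\mathcal A$, as required.

In general $[f,g]=\langle Sf,g\rangle_{\mathcal A}$, where $S$ is self-adjoint and $S-\mathrm{Id}$ has finite rank. By \eqref{e:repro}, $S$ is injective, hence invertible. If $g$ is orthogonal to every $K(\cdot,a)$, then \eqref{e:repro} gives $S^{-1}g=0$. So these functions span a dense subspace. On their span $[\cdot,\cdot]$ is non-negative, since $K$ is positive semidefinite. Thus $S$ is positive and invertible, and $[\cdot,\cdot]$ is an equivalent inner product on $\mathcal A$ with reproducing kernel $K$.
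\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $\theta_R(z)=\min\{1,(2-|z|/R)_+\}$. The function $R\mapsto\int\theta_R\,d\mu$ is continuous and tends to infinity. So for large $N$ there are $R_N\to\infty$ such that $\mu_N=\theta_{R_N}\mu$ has total mass $N$. Proposition \ref{p:finite} gives good pairs $(\mu_N,K_N)$. They satisfy \eqref{e:stable}, because $\mu^+(\{a\})<1$ for all $a$. Propositions \ref{p:compact} and \ref{p:closed} now give a complete $\mu$-balanced kernel $K$.

If $H$ were finite dimensional, summing over an orthonormal basis would give $\mu(\C)=\dim H<\infty$. So an orthonormal basis defines a map $F:\C\to\PP(\hcal)$ satisfying \eqref{e:bal}. Given $a\neq b$, take a non-zero element of $H$ vanishing at $a$. By the division property we can make its zero at $a$ simple and its value at $b$ non-zero. Hence $F$ is an injective immersion.

Conversely, if $\mu$ is positive and $K$ is $\mu$-balanced, then \eqref{e:B} gives
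$1\geq\mu(\{p\})+c\int B(p,w)\,dm(w)>\mu(\{p\})$.
\end{proof}

\section{Uniqueness}

In this section $\mu$ is as in Theorem \ref{t:unique}. In particular $\mu(\D(a,R))\leq CR^2$ for all $a$ and all $R\geq1$. Let $K_0,K_1$ be complete $\mu$-balanced kernels, with potentials $\phi_0,\phi_1$. We must show that $u=\phi_1-\phi_0$ is harmonic. Put $\phi_t=\phi_0+tu$ for $t\in[0,1]$. Constants do not depend on $t$ or on points of $\C$.

\subsection{The linear equation}

\begin{lem}\label{l:lip}
We have $0\leq\Delta\phi_t\leq C$. There are smooth functions $\psi_t$ with $|\phi_t-\psi_t|\leq C$ and $\Delta\psi_t\geq c/2$. After a gauge change of $K_1$, the function $u$ is Lipschitz.
\end{lem}

\begin{proof}
It is enough to prove the first two statements for $t=0,1$. Proposition \ref{p:compact} applies to every sequence of translates of $(\mu,K_t)$, so $\Delta\phi_t$ is bounded. Let $\psi_t$ be the convolution of $\phi_t$ with a non-negative radial mollifier of radius $R$. By \eqref{e:ward} and \eqref{e:V}, $\Delta\psi_t\geq c-C/R$. By Jensen's formula, $0\leq\psi_t-\phi_t\leq R^2\sup\Delta\phi_t$. It remains to fix $R$ large.

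Let $V_0,V_1$ be the Cauchy transforms attached to $K_0,K_1$. By \eqref{e:ward} and Weyl's lemma, $\partial u-V_1+V_0$ is entire. A gauge change makes it zero. Then $\int_{\D(z,1)}|\partial u|\,dm\leq C$ by \eqref{e:V}. For every $C^1$ function $g$, formula \eqref{e:cauchy} with a cutoff gives
\begin{equation}\label{e:local0}
|g(z)|\leq C\int_{\D(z,1)}|g|\,dm+C\sup_{\D(z,1)}|\dbar g|.
\end{equation}
Taking $g=\partial u$ shows that $\partial u$ is bounded.
\end{proof}

We fix this gauge. Since $\Delta\phi_t$ is bounded, on each unit disc $\phi_t=2\re h+O(1)$ with $h$ holomorphic. Applying \eqref{e:local0} to $ge^{-h}$ gives
\begin{equation}\label{e:local}
|g(z)|^2e^{-\phi_t(z)}\leq C\int_{\D(z,1)}|g|^2e^{-\phi_t}dm+C\sup_{\D(z,1)}|\dbar g|^2e^{-\phi_t}.
\end{equation}
Let $H_t$ be the space of entire functions in $L^2(e^{-\phi_t}\mu)$, and let $K_t$ be its reproducing kernel. By completeness this agrees with our notation at $t=0,1$. Put
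$$J_t(z,w)=|K_t(z,w)|^2e^{-\phi_t(z)-\phi_t(w)},\qquad \rho_t(z)=K_t(z,z)e^{-\phi_t(z)}=\int J_t(z,w)\,d\mu(w).$$
Then $\rho_0=\rho_1=1$, and $\rho_t\leq C$ by \eqref{e:local}. The next lemma adapts the off-diagonal estimate of Christ \cite{Ch} to the measure $\mu$.

\begin{lem}\label{l:decay}
There is $\epsilon>0$ such that $J_t(z,w)\leq Ce^{-\epsilon|z-w|}$.
\end{lem}

\begin{proof}
Fix $a$, and put $f=K_t(\cdot,a)e^{-\phi_t(a)/2}$. For $n\geq1$ let $\eta=n\tanh\big(n^{-1}\sqrt{1+|z-a|^2}\big)$. This function is bounded, and $|\nabla\eta|\leq1$, $|\Delta\eta|\leq1$, $\eta(a)\leq1$. Let $\epsilon\leq\min(1,c/4)$ and
$$I=\int|f|^2e^{\epsilon\eta-\phi_t}d\mu<\infty.$$
H\"ormander's theorem \cite{Ho} states that if $\Psi$ is smooth and $\Delta\Psi\geq c'>0$, then $\dbar v=g$ has a solution with $c'\int|v|^2e^{-\Psi}dm\leq\int|g|^2e^{-\Psi}dm$. Take $\Psi=\psi_t+\epsilon\eta$ and $g=\dbar(fe^{\epsilon\eta})=\epsilon fe^{\epsilon\eta}\dbar\eta$. We obtain a smooth $v$ with $\int|v|^2e^{-\epsilon\eta-\phi_t}dm\leq C\epsilon^2I$. Applying \eqref{e:local} to $v$ and then to $f$ gives
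$$\big(|v|^2e^{-\epsilon\eta-\phi_t}\big)(z)\leq C\int_{\D(z,2)}\big(|v|^2e^{-\epsilon\eta}+\epsilon^2|f|^2e^{\epsilon\eta}\big)e^{-\phi_t}dm.$$
So both the value of the left side at $a$ and its integral against $\mu$ are at most $C\epsilon^2I$. In particular $fe^{\epsilon\eta}-v\in H_t$, and hence
$$\int(fe^{\epsilon\eta}-v)\bar f\,e^{-\phi_t}d\mu=\rho_t(a)e^{\epsilon\eta(a)}-v(a)e^{-\phi_t(a)/2}.$$
By the Cauchy--Schwarz inequality, $I\leq C\epsilon I+C+C\epsilon\sqrt I$, with $C$ independent of $\epsilon$ and $n$. So $I\leq C$ for a fixed small $\epsilon$. Now let $n\to\infty$ and apply \eqref{e:local} to $f$.
\end{proof}

Define
$$J=\int_0^1J_t\,dt,\qquad Lv(z)=\int J(z,w)\big(v(w)-v(z)\big)\,d\mu(w).$$
The function $J$ is symmetric, and $0\leq J\leq Ce^{-\epsilon|z-w|}$.

\begin{lem}\label{l:linear}
We have $Lu=0$. There is $\delta>0$ such that $J(z,w)\geq\delta$ for $|z-w|\leq\delta$. Moreover
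\begin{equation}\label{e:moments}
\int J(z,w)(w-z)^j\,d\mu(w)=0,\qquad j=1,2,\dots
\end{equation}
\end{lem}

\begin{proof}
Since $u$ is Lipschitz, Lemma \ref{l:decay} shows that $K_t(\cdot,z)\in H_{t'}$ whenever $|t-t'|$ is small. The two reproducing properties then give
$$K_{t'}(z,z')-K_t(z,z')=\int K_t(z,w)K_{t'}(w,z')\big(e^{-\phi_t(w)}-e^{-\phi_{t'}(w)}\big)d\mu(w).$$
For fixed $z,z'$ the integrand is $O(|t-t'|e^{-\epsilon|w|/2})$. So $K_t$ is continuous in $t$, and then differentiable by dominated convergence. We find
$$\frac d{dt}\rho_t(z)=\int J_t(z,w)\big(u(w)-u(z)\big)\,d\mu(w).$$
Integrating over $[0,1]$ gives $Lu=\rho_1-\rho_0=0$.

The same formula gives $|d\rho_t/dt|\leq C$. So there is $t_0>0$ such that $J_t(z,z)=\rho_t(z)^2\geq1/4$ for $t\leq t_0$. On $\D(z,1)$ the function $J_t(z,\cdot)$ is uniformly comparable to $|g|^2$ for a uniformly bounded holomorphic function $g$. Cauchy's estimate now gives the lower bound on $J$.

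Finally, the function $w\mapsto(w-z)^jK_t(w,z)$ lies in $H_t$ by Lemma \ref{l:decay}, and it vanishes at $z$. So it is orthogonal to $K_t(\cdot,z)$, which gives \eqref{e:moments}.
\end{proof}

\subsection{A Liouville theorem}

Theorem \ref{t:unique} follows from Lemmas \ref{l:lip} and \ref{l:linear} and the next proposition.

\begin{prop}\label{p:liouville}
Every real Lipschitz function $u$ with $Lu=0$ is affine.
\end{prop}

\begin{proof}
\emph{Step 1: $L$ factors through $\Delta$.} Put
$$\Gamma(z,w)=\int J(z,\zeta)\log\frac{|w-\zeta|^2}{|w-z|^2}\,d\mu(\zeta),\qquad \Lambda(w)=1+\int\log^+\frac1{|w-\zeta|}\,d\mu(\zeta).$$
Then $\int_{\D(a,1)}\Lambda\,dm\leq C$ for all $a$. By \eqref{e:cauchy},
\begin{equation}\label{e:factor}
L\chi(z)=\int\Gamma(z,w)\Delta\chi(w)\,dm(w),\qquad\chi\in C_c^\infty(\C).
\end{equation}
We claim that, with $d=|z-w|$,
\begin{equation}\label{e:Gamma}
|\Gamma(z,w)|\leq C(1+d)^{-4}\big(\Lambda(w)+\log^+(1/d)\big).
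\end{equation}
For $d\leq2$ this follows directly from the decay of $J$. For $d>2$ put $x=(\zeta-z)/(w-z)$. By \eqref{e:moments} we may replace the logarithm in $\Gamma$ by
$$\log|1-x|^2+2\re\big(x+x^2/2+x^3/3\big).$$
Where $|x|\leq1/2$ this is $O(|x|^4)$, and it contributes $O(d^{-4})$. Where $|x|>1/2$ it is $O\big(|x|^4+\log d+\log^+|w-\zeta|^{-1}\big)$, while $J(z,\zeta)\leq Ce^{-\epsilon d/4}e^{-\epsilon|z-\zeta|/2}$. This proves \eqref{e:Gamma}. Consequently
\begin{equation}\label{e:Gint}
\int|\Gamma(z,w)|(1+|z-w|)\,dm(w)\leq C,\qquad\int|\Gamma(z,w)|(1+|z-w|)\,d\mu(z)\leq C\Lambda(w).
\end{equation}
Apply \eqref{e:factor} to $|w-z|^2$ multiplied by a cutoff at scale $R$, and let $R\to\infty$. By Lemma \ref{l:linear} and $\mu\geq c\,m$, we get
\begin{equation}\label{e:Gpos}
\int\Gamma(z,w)\,dm(w)=\int J(z,\zeta)|\zeta-z|^2d\mu(\zeta)\geq c_1>0.
\end{equation}

\emph{Step 2: $u$ is affine up to a bounded function.} For Lipschitz $v$ put $Tv(w)=\int\Gamma(z,w)v(z)\,d\mu(z)$. If $Lv=0$, then the symmetry of $J$ and \eqref{e:factor} give, for all $\chi\in C_c^\infty$,
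$$0=\int\chi\,Lv\,d\mu=\int v\,L\chi\,d\mu=\int Tv\,\Delta\chi\,dm.$$
So $T1$ and $Tu$ agree almost everywhere with harmonic functions. By \eqref{e:Gint} we have $|T1|\leq C\Lambda$ and $|Tu-u\,T1|\leq C\Lambda$. Average these inequalities over unit discs. The first shows that $T1$ is bounded, hence equal to a constant $\alpha$. The second then shows that $Tu-\alpha u$ is bounded. So $Tu$ has at most linear growth, and it is affine.

It remains to see that $\alpha\neq0$. Let $\theta=(1-|z|/R)_+$. The difference $\theta(z)-\theta(w)$ is at most $|z-w|/R$ in modulus, and it vanishes unless $z$ or $w$ lies in $\D_R$. So \eqref{e:Gint} and \eqref{e:Gpos} give
$$\alpha\int\theta\,dm=\iint\Gamma(z,w)\theta(z)\,dm(w)\,d\mu(z)+O(R)\geq c_1c\int\theta\,dm-CR.$$
Since $\int\theta\,dm=R^2/3$, we conclude that $\alpha>0$.

\emph{Step 3: bounded solutions are constant.} The function $v=u-\alpha^{-1}Tu$ is bounded, and $Lv=0$ by \eqref{e:moments}. We use the classical logarithmic cutoff argument. Write $\mathcal E(f,g)=\iint J(z,w)(f(z)-f(w))(g(z)-g(w))\,d\mu\,d\mu$, and let
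$$\chi(z)=\Big(1-\frac{\log(1+|z|)}{\log(1+R)}\Big)_+.$$
The equation gives $\mathcal E(v,\chi^2v)=0$, which can be rearranged as
$$\mathcal E(\chi v,\chi v)=\iint J(z,w)v(z)v(w)\big(\chi(z)-\chi(w)\big)^2d\mu\,d\mu.$$
The right side is at most $C(\log R)^{-2}\int_{\D_R}(1+|z|)^{-2}d\mu\leq C/\log R$. By Fatou's lemma $\mathcal E(v,v)=0$. Since $J>0$ near the diagonal and $\mu\geq c\,m$, the function $v$ is constant.
\end{proof}

\section{Asymptotics near infinity}

Now let $\mu=m+\nu$ be admissible, with $\nu$ supported in $\D_{r_0}$. Let $K$ be a complete $\mu$-balanced kernel, and put $q=\Delta\phi-1$.

\begin{lem}\label{l:flat}
The function $q$ and all its derivatives tend to $0$ at infinity.
\end{lem}

\begin{proof}
Let $a_n\to\infty$. By Propositions \ref{p:compact} and \ref{p:closed}, after gauge changes a subsequence of $K(\cdot+a_n,\cdot+a_n)$ converges to a complete $m$-balanced kernel. By Theorem \ref{t:unique} the limit is $e^{z\bar w}$ up to gauge. So $q(\cdot+a_n)\to0$ in $C^\infty_{\rm loc}$ along this subsequence.
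\end{proof}

\subsection{The linearized operator}

We use the Fourier transform $\hat g(\xi)=\int e^{-i\xi\cdot z}g\,dm$ on $\R^2$, and write $s=\xi\cdot\xi/4$. The operator $\Delta$ has symbol $-s$, and $G_t=t^{-1}e^{-|z|^2/t}$ has transform $e^{-ts}$. Define
$$\kappa=\int_0^1G_t\,dt,\qquad\sigma=\kappa*q.$$
By Lemma \ref{l:flat}, $\sigma$ tends to $0$ at infinity and each of its derivatives is bounded. Let $Z$ be the Schwartz function with $\hat Z=s/(e^s-1)$. Since $\hat\kappa=(1-e^{-s})/s$, we have $Z*\kappa=G_1$ and $\Delta\sigma=G_1*q-q$. So $q$ is recovered from $\sigma$ by
\begin{equation}\label{e:recover}
q=Z*\sigma-\Delta\sigma.
\end{equation}

\begin{lem}\label{l:Z}
We have $|Z(z)|\leq C(1+|z|)^{-1/2}e^{-2\sqrt\pi|z|}$.
\end{lem}

\begin{proof}
The function
$$\frac s{e^s-1}+\sum_{\lambda=\pm2\pi i}\frac{\lambda e^{-s}}{s+\lambda}$$
has poles only at $s=2\pi in$ with $|n|\geq2$. If $\xi\in\C^2$ and $\xi\cdot\xi=8\pi in$, then $|\operatorname{Im}\xi|^2\geq4\pi|n|$. So this function of $\xi$ is holomorphic near the tube $|\operatorname{Im}\xi|\leq4$, and it has Gaussian decay there. Shifting the contour shows that its inverse transform is $O(e^{-4|z|})$.

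For $\lambda=\pm2\pi i$, the inverse transform of $e^{-s}/(s+\lambda)$ is
$$2\mathcal K_0\big(2\sqrt\lambda\,|z|\big)-\int_0^1e^{-\lambda t}G_t(z)\,dt,$$
where $\mathcal K_0$ is the modified Bessel function. The integral is $O(e^{-|z|^2})$ for $|z|\geq1$. The lemma follows, because $2\sqrt\lambda=2\sqrt\pi(1\pm i)$ and $\mathcal K_0(\zeta)=O(|\zeta|^{-1/2}e^{-\re\zeta})$ on these rays.
\end{proof}

\subsection{A quadratic estimate}

Away from the support of $\nu$, the balanced equation says that $\sigma$ vanishes to first order. We make this precise by the method of peak sections \cite{Ti}.

\begin{lem}\label{l:peak}
Let $R\geq1$, $|a|\geq r_0+3R$ and $\eta=R^2\sup_{\D(a,3R)}(|\sigma|+|Z*\sigma|)$. Then, with $C$ independent of $a$ and $R$,
$$|\sigma(a)|\leq C\big(\eta^2+e^{-R^2/2}\big),\qquad|V(a)|\leq C\big(\eta+e^{-R^2/2}\big)^{1/2}.$$
\end{lem}

\begin{proof}
Both left sides are bounded, so we may assume $\eta\leq1$. Translate $a$ to $0$, so that $\mu=m$ on $\D_{3R}$, and put $\gamma=\eta+e^{-R^2/2}$. Solve $\Delta v_1=Z*\sigma$ on $\D_{3R}$ with zero boundary values. The maximum principle gives $|v_1|\leq9\eta$. By \eqref{e:recover}, adding a constant to $v_1-\sigma$ gives a function $v$ on $\D_{3R}$ with
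$$\Delta v=q,\qquad v(0)=0,\qquad|v|\leq20\eta.$$
Hence there is a nowhere vanishing holomorphic function $f$ on $\D_{3R}$ with $|f|^2e^{-\phi}=e^{-|z|^2-v}$. Let $\chi$ and $\tilde f$ be given by Lemma \ref{l:correct}. Then $\tilde f-\chi f$ has norm $O(e^{-R^2/2})$ in $L^2(e^{-\phi}|\mu|)$, and $\tilde f(0)/f(0)=1+O(e^{-R^2/2})$.

Put $f_0=K(\cdot,0)/\overline{f(0)}$. This is a unit vector, and $\langle g,f_0\rangle=g(0)/f(0)$ for $g\in H$. By \eqref{e:norm}, the Cauchy--Schwarz inequality and the mean value property of $g/f$,
\begin{align*}
\langle g,\tilde f\rangle&=\int\chi\,\frac gf\,e^{-|z|^2-v}dm+O(\gamma\|g\|)\\
&=\int\chi\,\frac gf\,e^{-|z|^2}dm+O(\gamma\|g\|)=\frac{g(0)}{f(0)}+O(\gamma\|g\|).
\end{align*}
Thus $\|\tilde f-f_0\|\leq C\gamma$. On the other hand,
$$\|\tilde f-f_0\|^2=\|\tilde f\|^2-2\re\frac{\tilde f(0)}{f(0)}+1=\int_{\D_R}(e^{-v}-1)e^{-|z|^2}dm+O(e^{-R^2/2}).$$
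Comparing the two, we get
\begin{equation}\label{e:meanv}
\int_{\D_R}v\,e^{-|z|^2}dm=O\big(\eta^2+e^{-R^2/2}\big).
\end{equation}
Let $j(r)=\int_{\D_r}\log(r^2/|w|^2)\,q(w)\,dm(w)$, which is $O(r^2)$. By Jensen's formula, $j(r)$ is the mean of $v$ on $|z|=r$ when $r<3R$. By Fubini's theorem, $\sigma(0)=\int_0^\infty j(r)\,2re^{-r^2}dr$. So the left side of \eqref{e:meanv} is $\sigma(0)+O(R^2e^{-R^2})$. This proves the first estimate.

Since $B(0,\cdot)=|f_0|^2e^{-\phi}$, we have also shown that $b(w)=B(0,w)-\chi(w)^2e^{-|w|^2}$ satisfies $\int|b|\,d|\mu|\leq C\gamma$. As $\chi$ is radial, $V(0)=\int b(w)w^{-1}d\mu(w)$. Splitting this integral at $|w|=\gamma^{1/2}$ and using $|b|\leq1$ gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asymp}]
We first show that $\sigma$ decays exponentially. Let $S(r)=\sup_{|z|\geq r}|\sigma|$, which tends to $0$. By Lemma \ref{l:Z}, $|Z*\sigma(z)|\leq C(S(r)+e^{-R})$ for $|z|\geq r+R$. So Lemma \ref{l:peak} gives
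$$S(r+4R)\leq C_1R^4\big(S(r)+e^{-R}\big)^2,\qquad r\geq r_0,\ R\geq1.$$
Choose $R_1\geq1$ such that $4C_1R^4\leq e^{R/2}$ for all $R\geq R_1$. Then choose $r_1\geq r_0$ with $S(r_1)\leq e^{-R_1}$. Put $R_{n+1}=\frac32R_n$ and $r_{n+1}=r_n+4R_n$. By induction $S(r_n)\leq e^{-R_n}$. Since $r_{n+1}\leq r_1+12R_n$, we get $\sigma=O(e^{-|z|/12})$.

Next we improve the rate. Suppose $\sigma=O(e^{-b|z|})$ with $0<b<2\sqrt\pi$. Then $Z*\sigma=O(e^{-b|z|})$ too. Lemma \ref{l:peak} with $R=|a|^{3/4}$ gives $\sigma=O(e^{-b'|z|})$ for every $b'<2b$. As $6<4\sqrt\pi$, after finitely many steps we reach $\sigma=O(e^{-6|z|})$.

The sixth derivatives of $\sigma$ are bounded, so the Landau--Kolmogorov interpolation inequality on unit discs gives $\Delta\sigma=O(e^{-4|z|})$. By Lemma \ref{l:Z}, $Z*\sigma=O(|z|^{-1/2}e^{-2\sqrt\pi|z|})$. Since $2\sqrt\pi<4$, the estimate for $q$ follows from \eqref{e:recover}.

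Finally, Lemma \ref{l:peak} with $R=|a|^{3/4}$ shows that $V$ decays exponentially. By \eqref{e:ward},
$$\int\chi\,q\,dm=\int\chi\,d\nu-\int V\,\dbar\chi\,dm.$$
Taking $\chi=\min\{1,(2-|z|/R)_+\}$ and letting $R\to\infty$ gives $\int q\,dm=\nu(\C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Part (1) is a special case of Theorems \ref{t:exist} and \ref{t:unique}. In part (2) the Bergman kernel is complete and $m$-balanced, and so is $e^{z\bar w}$. By Theorem \ref{t:unique} they differ by a gauge change.

For part (3) put $\phi=\log f(|z|^2)$ and $\mu=m+\beta\delta_0$. By \eqref{e:radial} and rotational symmetry, the functions $\sqrt{c_i}z^i$ form an orthonormal basis of the entire functions in $L^2(e^{-\phi}\mu)$. So $K(z,w)=f(z\bar w)$ is complete and $\mu$-balanced. By Green's formula and Theorem \ref{t:asymp},
$$\frac{xf'(x)}{f(x)}=\int_{|z|^2<x}\Delta\phi\,dm=x+\beta-\int_{|z|^2\geq x}q\,dm=x+\beta+O\big(x^{1/4}e^{-2\sqrt{\pi x}}\big).$$
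Dividing by $x$ and integrating gives the result.
\end{proof}

\end{document}
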